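\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Spaces without maximally conditional quasi-greedy bases]{Non-superreflexive spaces of nontrivial type without maximally conditional quasi-greedy bases}
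\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditionality constants of a quasi-greedy basis $\BB$ satisfy $k_m[\BB]=O(\log m)$, and only a non-superreflexive space can have a quasi-greedy basis attaining this order. Albiac, Ansorena, Dilworth and Kutzarova asked whether a non-superreflexive space with a quasi-greedy basis must have one with $k_m[\BB]\approx\log m$. They confirmed this for many classical spaces and noted the exceptional case of $c_0$. We show that the answer is negative even in nontrivial type. For every $1<p<2$ we construct a reflexive, non-superreflexive space of type $p$ with an almost greedy basis, all of whose quasi-greedy bases satisfy $k_m[\BB]=O(\log m/(\log\log m)^a)$ for every $a>0$. The space contains a complemented copy of $\ell_2$. In contrast, we deduce from the recent solution of the cotype--cotype conjecture that the answer is positive for every space of trivial type with a basis and a complemented copy of some $\ell_q$, $1\le q<\infty$.
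\end{abstract}

\maketitle

\section{Introduction}

\noindent In this article Banach spaces are real, and a \emph{basis} is a semi-normalized Schauder basis. Let $\BB=(\xx_\nu)_{\nu=1}^\infty$ be a basis of a Banach space $\XX$, with coordinate functionals $(\xx_\nu^*)_{\nu=1}^\infty$. Each finite set $A\subseteq\NN$ determines a projection
\[
S_A(f)=\sum_{\nu\in A}\xx_\nu^*(f)\,\xx_\nu,\quad f\in\XX,
\]
and the \emph{conditionality constants} of $\BB$ are the numbers
\[
k_m[\BB]=\sup_{|A|\le m}\|S_A\|,\quad m\in\NN.
\]
A finite set $F$ is a \emph{greedy set} of $f$ if $|\xx_\nu^*(f)|\ge|\xx_{\nu'}^*(f)|$ whenever $\nu\in F$ and $\nu'\notin F$. Following Konyagin and Temlyakov \cite{KT}, the basis is called \emph{quasi-greedy} if $\|S_F(f)\|\le C\|f\|$ for some constant $C$, all $f\in\XX$ and all greedy sets $F$ of $f$. It is \emph{almost greedy} if, in addition, the norm of $\sum_{\nu\in A}\xx_\nu$ is determined up to a constant factor by $|A|$ (see \cite{DKKT}).

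How conditional a quasi-greedy basis can be depends on the geometry of the space.

\begin{theorem}[see \cite{DKK,AAGHR,AAW}]\label{Known}
Let $\XX$ be a Banach space.
\begin{enumerate}
\item[(a)] Every quasi-greedy basis $\BB$ of $\XX$ satisfies $k_m[\BB]\lesssim\log m$ for $m\ge2$.
\item[(b)] If $\XX$ is superreflexive, every quasi-greedy basis $\BB$ of $\XX$ satisfies $k_m[\BB]\lesssim(\log m)^a$ for some $a<1$.
\item[(c)] If $\XX$ is not superreflexive, some space finitely representable in $\XX$ has a quasi-greedy basis $\BB$ with $k_m[\BB]\approx\log m$.
\end{enumerate}
\end{theorem}

Albiac, Ansorena, Dilworth and Kutzarova \cite{AADK} asked whether the basis in part (c) can be found in $\XX$ itself.

\medskip
\noindent\textbf{Question A.} Suppose that $\XX$ is not superreflexive and has a quasi-greedy basis. Must it have a quasi-greedy basis $\BB$ with $k_m[\BB]\approx\log m$?
\medskip

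Let us review what is known. The answer is positive for $\ell_1\oplus\ell_2\oplus c_0$ \cite{GW} and for $(\bigoplus_n\ell_1^n)_{\ell_q}$ \cite{AAGHR}. By developing a method of Dilworth, Kalton and Kutzarova \cite{DKK}, the authors of \cite{AADK} added $\ell_1$, $L_1$, $H_1$, $\mathrm{VMO}$, the James spaces, and families of matrix and mixed-norm spaces. Their list also includes the Pisier--Xu spaces, which have nontrivial type and had been considered in \cite{AAW}. Later work treats Garling sequence spaces \cite{Garling} and exact rates of growth in superreflexive spaces \cite{Ansorena}. The one negative case recorded in \cite{AADK} is $c_0$, which has no conditional quasi-greedy basis at all. That fact is a consequence of Grothendieck's theorem, and we know of no earlier counterexample of finite cotype.

We shall prove that Question A has a negative answer among spaces of nontrivial type. Given $1<p<2$, Theorem~\ref{Main} provides a reflexive, non-superreflexive space $\XX$ of type $p$ with an almost greedy basis, and a constant $c>0$, such that every quasi-greedy basis $\BB$ of $\XX$ satisfies
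\[
k_m[\BB]\lesssim(\log m)^{1-(\log\log\log m)^{-c}}
\]
for large $m$. The right-hand side is $o(\log m/(\log\log m)^a)$ for every $a>0$. Unlike $c_0$, this space has many conditional almost greedy bases: it contains $\ell_2$ as a complemented subspace, so for each $a<1$ it has one with $k_m\gtrsim(\log m)^a$.

Theorem~\ref{Positive} shows that any counterexample to which the method of \cite{AADK} applies must have nontrivial type. In particular, Question A has a positive answer for all spaces of trivial type with a basis and a complemented copy of some $\ell_q$, $1\le q<\infty$. This second theorem uses the solution of the cotype--cotype conjecture in the preprint \cite{Cotype}. The first one does not.

Let us describe the construction. In the spaces of Pisier and Xu \cite{PX} the norm is a sum of terms indexed by a scale $s$. When $2^\sigma$ differences of a bounded martingale are added with random signs, their mass moves from scale $s$ to scale $s+\sigma$. We use sequences with values in a Schatten class and apply at each scale an operator $T_s$ that varies slowly with $s$. These operators force any bounded operator to almost commute, on such random sums, with a large group of isometries. Averaging over the group and applying an estimate of Gordon and Lewis \cite{GL}, we find that a coordinate projection of moderate rank cannot fix a long martingale with large differences. The weights $T_s$ are suggested by the twisted sums of Kalton and Peck \cite{KP}, and the use of averaged traces goes back to Enflo \cite{Enflo}.

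Section~\ref{Prelim} collects the tools, Section~\ref{Twist} contains the construction, and the two theorems are proved in Section~\ref{Results}.

Our terminology is that of \cite{AK}. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ for a constant $C$, and $\alpha\approx\beta$ if $\alpha\lesssim\beta\lesssim\alpha$. The symbol $\YY\lesssim_c\XX$ means that $\YY$ is isomorphic to a complemented subspace of $\XX$. Intervals are intervals of integers, and $\EE$ denotes expectation. As in \cite{AAW,AADK}, we let $L_m[\BB]$ be the supremum of $\|S_A(f)\|$ over all finite sets $A$ and all $f$ in the unit ball of $[\xx_\nu\colon\nu\le m]$. Thus $L_m[\BB]\le k_m[\BB]$.

\section{Preliminary results}\label{Prelim}

\noindent Let $\BB=(\xx_\nu)_{\nu=1}^\infty$ be a quasi-greedy basis of $\XX$. For $A\subseteq\NN$ finite, $f\in\XX$ and $t>0$ put
\[
\varphi(A)=\max\Big\{\Big\|\sum_{\nu\in A}a_\nu\xx_\nu\Big\|\colon|a_\nu|\le1\Big\},\qquad
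A(f,t)=\{\nu\colon|\xx_\nu^*(f)|>t\}.
\]
The set function $\varphi$ is monotone and subadditive. By \cite[Lemmas 2.1 and 2.2]{DKKT} there is $K\ge1$ such that
\begin{equation}\label{QG}
\|\xx_\nu\|,\|\xx_\nu^*\|\le K,\qquad\|S_F(f)\|\le K\|f\|,\qquad t\,\varphi(A(f,t))\le K\|f\|
\end{equation}
for all $\nu$, $f$, $t$ and all greedy sets $F$ of $f$. For $\|f\|=1$ define
\[
D_0(f)=A(f,1),\qquad D_k(f)=A(f,2^{-k})\setminus A(f,2^{1-k}),\quad k\in\NN.
\]
It follows from \eqref{QG} that
\begin{equation}\label{Band}
\sum_{\nu\in D_k(f)}|\xx_\nu^*(f)|\,|f^*(\xx_\nu)|\le2K^2\|f^*\|,\quad f^*\in\XX^*,\ k\ge0.
\end{equation}

Our first lemma refines the argument behind Theorem~\ref{Known}(a). It enlarges a given set so that the corresponding linear projection is nearly bounded on prescribed vectors.

\begin{lemma}[cf.\ {\cite[Lemma 8.2]{DKK}}]\label{Tests}
Let $n,h\in\NN$, let $A$ be a finite set with $\varphi(A)\le2^n$, and let $\mathcal F\subseteq\XX$ have at most $2^h$ elements. There is a finite set $B\supseteq A$ such that, with constants depending only on $K$,
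\begin{enumerate}
\item[(a)] $\|S_B(f)\|\lesssim h\|f\|$ for $f\in\mathcal F$;
\item[(b)] $\sum_{\nu\in B}|\xx_\nu^*(f)|\,|f^*(\xx_\nu)|\lesssim(n+h)\|f\|\,\|f^*\|$ for $f\in\XX$ and $f^*\in\XX^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ consists of unit vectors. Put $B=A\cup\bigcup_{f\in\mathcal F}A(f,2^{-n})$, so that $\varphi(B)\le2K2^{n+h}$. If $\|f\|=\|f^*\|=1$, the indices in $B\setminus A(f,2^{-n-h})$ contribute at most $2K$ to the sum in (b). Adding \eqref{Band} for $0\le k\le n+h$ gives (b). If $f\in\mathcal F$, then $B$ contains the greedy set $A(f,2^{-n})$, and only the sets $D_k(f)$ with $n<k\le n+h$ need to be estimated by \eqref{Band}. Hence $\|S_B(f)\|\le K+2K^2h+2K$.
\end{proof}

We will obtain almost greedy bases from the following result.

\begin{theorem}[{\cite[Theorems 4.4 and 4.1]{AADK}}]\label{DKKMethod}
Let $\XX$ be a Banach space with a basis.
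\begin{enumerate}
\item[(a)] If $\ell_2\lesssim_c\XX$ and $0<a<1$, then $\XX$ has an almost greedy basis with $L_m\gtrsim(\log m)^a$.
\item[(b)] Let $\SSS$ be either $\ell_1$ or a space of nontrivial type with a subsymmetric basis. If $\SSS\lesssim_c\XX$ and $\XX$ has a basis with $L_m\gtrsim m$, then $\XX$ has an almost greedy basis with $L_m\gtrsim\log m$.
\end{enumerate}
\end{theorem}

For a Euclidean space $H$, let $\CC(H)$ be the space of operators on $H$ with the Schatten norm $\|y\|_4=(\tr((y^{\mathsf T}y)^2))^{1/4}$. Under the pairing $\langle y,z\rangle=\tr(y^{\mathsf T}z)$ the dual norm is $\|\cdot\|_{4/3}$. Both norms are multiplicative on tensor products. By duality, the slice map $\langle\cdot,z\rangle\otimes\Id$ from $\CC(H\otimes H')=\CC(H)\otimes\CC(H')$ into $\CC(H')$ has norm $\|z\|_{4/3}$.

A \emph{sign system} will be a family $(\varepsilon_k)_{k=1}^m$ of uniformly distributed random signs, any four of which are independent. If $m\ge2$ is a power of $2$, there is one on a set of $m^4$ points with the uniform probability. To obtain it, evaluate a random polynomial of degree at most three at the points of the field with $m$ elements, and apply a nontrivial additive character. Expanding the trace and using H\"older's inequality gives $\EE\|\sum\varepsilon_ky_k\|_4^4\le3(\sum\|y_k\|_4^2)^2$. So, for any sign system,
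\begin{equation}\label{TypeTwo}
\EE\Big\|\sum_{k}\varepsilon_ky_k\Big\|_4^2\le2\sum_{k}\|y_k\|_4^2,\quad y_k\in\CC(H).
\end{equation}

\begin{lemma}[cf.\ \cite{GL}]\label{GordonLewis}
Let $\dim H=N$, and let $G=\sum_\nu\langle\cdot,u_\nu\rangle v_\nu$ be a finite sum of rank-one operators on $\CC(H)$. If
\[
\sum_\nu|\langle y,u_\nu\rangle|\,|\langle v_\nu,z\rangle|\le L\|y\|_4\|z\|_{4/3}
\]
for all $y$ and $z$, then $|\tr G|\le7LN^{7/4}$.
\end{lemma}

\begin{proof}
Let $y$ be an $N\times N$ matrix and $\xi,\eta$ be vectors in $\RR^N$, all of whose entries are independent uniform signs. Put $z=\xi\eta^{\mathsf T}$. Then $\EE\|y\|_4^4\le2N^3$ and $\|z\|_{4/3}=N$. Comparing second and fourth moments yields $\EE|\langle y,u\rangle|\ge\|u\|_2/\sqrt3$ and $\EE|\langle v,z\rangle|\ge\|v\|_2/3$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. As $y$ and $z$ are independent,
\[
|\tr G|\le\sum_\nu\|u_\nu\|_2\|v_\nu\|_2\le3\sqrt3\,L\,(2N^3)^{1/4}N.\qedhere
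\]
\end{proof}

\begin{lemma}\label{Pauli}
Let $H=(\RR^2)^{\otimes q}$ and $N=2^q$. There are operators $R_1,\dots,R_8$ on $\CC(H)$, each of them left or right multiplication by a symmetric orthogonal matrix, and a family $\mathcal U$ of $N^4$ products of at most $8q$ of these operators, such that
\[
N^{-4}\sum_{U\in\mathcal U}U^{-1}GU=N^{-2}\tr(G)\Id
\]
for every operator $G$ on $\CC(H)$.
\end{lemma}

\begin{proof}
Put $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Consider four operators on $H$: the matrices $X$ and $Z$ acting on the first factor, and the permutations of the factors given by $k\mapsto-k$ and $k\mapsto1-k$ modulo $q$. Let $R_1,\dots,R_8$ be the left and right multiplications by them.

The product of the two permutations is the cyclic shift. Acting on the first factor and shifting, $q$ times in succession, we write each of the $N^2$ matrices $w=\bigotimes_{k=1}^qX^{a_k}Z^{b_k}$, $a_k,b_k\in\{0,1\}$, as a product of at most $4q$ of our four operators. Let $\mathcal U$ consist of the maps $y\mapsto wy(w')^{\mathsf T}$ with $w,w'$ of this form. If we identify $\CC(H)$ with $(\RR^2)^{\otimes2q}$, these are the operators $w\otimes w'$. The formula follows by taking tensor products, since the average of the conjugates of a $2\times2$ matrix $g$ by $\Id,X,Z,XZ$ is $\frac12\tr(g)\Id$.
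\end{proof}

\begin{lemma}\label{Colouring}
There are $Q\in\NN$ and a $Q$-periodic map $\chi\colon\ZZ\to\{-8,\dots,8\}$ such that for all $c\in\{-8,\dots,8\}$ and $e\in\ZZ$ there is $x\in\ZZ$ with $\chi(x)=\chi(x+e)=c$.
\end{lemma}

\begin{proof}
Choose the values of $\chi$ on $\ZZ/Q\ZZ$ independently and uniformly. It suffices to consider $e\not\equiv0$, and then there are at least $Q/3$ disjoint pairs $\{x,x+e\}$. The probability of failure is at most $17Q(1-17^{-2})^{Q/3}$, which is less than $1$ for large $Q$.
\end{proof}

\section{The Pisier--Xu construction, with a twist}\label{Twist}

\noindent Fix $0<\gamma<1/4$ and put $\theta=1/2-\gamma$. Unless stated otherwise, constants in this section depend only on $\gamma$.

Let $f=(f(t))_{t=1}^j$ be a finite sequence in a normed space. For an interval $I$ write $f(I)=\sum_{t\in I}f(t)$. Let $V_m(f)$ be the maximum of $\sum_{I\in\mathcal I}\|f(I)\|$ over all families $\mathcal I$ of at most $m$ disjoint intervals, and put
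\[
N_s(f)=2^{-\theta s}V_{2^s}(f),\quad s=0,1,2,\dots.
\]
These are norms, and $V_{2m}\le2V_m$. By a formula of Bergh and Peetre \cite{BP}, for scalar sequences $(\sum_sN_s(f)^2)^{1/2}$ is equivalent to a Pisier--Xu norm of the sequence of partial sums of $f$. We will not need this fact.

\begin{definition}
Let $(\YY_j)_{j=1}^\infty$ be a sequence of spaces of the form $\CC(H)$. A \emph{twist} $T=(T_s)_{s\in\ZZ}$ assigns to each $s$ an automorphism $T_s$ of each $\YY_j$ in such a way that
\[
\|T_sT_r^{-1}\|\le2^{\gamma|s-r|/2},\quad r,s\in\ZZ.
\]
Operators on $\YY_j$ act termwise on sequences. The space $\XX[T]$ consists of all $f=(f_j)_{j=1}^\infty$, where $f_j$ is a sequence of length $j$ in $\YY_j$, such that
\[
\|f\|_T=\Big(\sum_{j=1}^\infty\sum_{s=0}^\infty N_s(T_sf_j)^2\Big)^{1/2}<\infty.
\]
For $\sigma\in\ZZ$ we denote by $T^\sigma$ the twist $(T_{s+\sigma})_{s\in\ZZ}$.
\end{definition}

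Thus $\XX[T]$ is an $\ell_2$-sum of finite-dimensional spaces, and the norms $\|\cdot\|_{T^\sigma}$ and $\|\cdot\|_T$ differ at most by a factor $2^{\gamma|\sigma|/2}$.

\subsection{Upper estimates for random sums}

We need a version of the type inequality of \cite{PX} that keeps track of scales. An \emph{$s$-atom of size $a$} will be a sequence $u$ with at most $2^{s+2}$ nonzero terms such that $\|u(I)\|\le2^{-(1-\theta)s}a$ for every interval $I$.

\begin{lemma}\label{Atoms}
Let $f\in\XX[T]$. Each $f_j$ is a finite sum $\sum_{s\ge0}u_{j,s}$, where $T_su_{j,s}$ is an $s$-atom of size $a_{j,s}$ and $\sum_{j,s}a_{j,s}^2\lesssim\|f\|_T^2$.
\end{lemma}

\begin{proof}
Fix $j$ and write $g=f_j$. For $s\ge0$ put
\[
h_s=2^{-s}V_{2^s}(T_sg)=2^{-(1-\theta)s}N_s(T_sg).
\]
Let $t_0=0$, and let $t_k$ be the first $t$, if there is one, with $\|T_sg((t_{k-1},t])\|>h_s$. By the definition of $h_s$, there are fewer than $2^s$ points $t_k$ with $k\ge1$. Let $g_s$ take the value $g((t_{k-1},t_k])$ at each of them and vanish elsewhere. Then $\|T_s(g-g_s)([1,t])\|\le h_s$ for all $t$.

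We have $g_0=0$. Moreover $g_s=g$ for large $s$, because $h_s=O(2^{-s+\gamma s/2})$ while the norms of the nonzero terms of $T_sg$ are bounded below by a multiple of $2^{-\gamma s/2}$. Put $u_{j,s}=g_{s+1}-g_s$. Then $T_su_{j,s}$ is an $s$-atom of size $4N_s(T_sg)+4N_{s+1}(T_{s+1}g)$.
\end{proof}

\begin{lemma}\label{SumAtoms}
Let $m=2^\sigma$, $\sigma\ge0$, and let $(\varepsilon_k)_{k=1}^m$ be a sign system. Let $u_1,\dots,u_m$ be $s$-atoms in $\CC(H)$ of sizes $a_1,\dots,a_m$, and put $a=(\sum_ka_k^2)^{1/2}$. Then $g=\sum_k\varepsilon_ku_k$ satisfies
\[
(\EE N_r(g)^2)^{1/2}\lesssim(\sigma+1)\,m^\gamma\,2^{-\gamma|r-s-\sigma|}\,a,\quad r\ge0.
\]
\end{lemma}

\begin{proof}
We always have $V_{2^r}(g)\le\sum_{k,t}\|u_k(t)\|\le4\cdot2^{\theta s}m^{1/2}a$. Hence $N_r(g)\le4m^\gamma2^{-\theta(r-s-\sigma)}a$. Since $\theta>\gamma$, this settles the case $r\ge s+\sigma$.

For the other case we use the Rademacher--Menshov argument. Let $W(g)$ be the maximum of $(\sum_I\|g(I)\|^2)^{1/2}$ over all families of disjoint intervals. Since $N_r(g)\le2^{\gamma r}W(g)$, it suffices to prove that
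\begin{equation}\label{Quadratic}
(\EE W(g)^2)^{1/2}\lesssim(\sigma+1)2^{-\gamma s}a.
\end{equation}
By deleting or inserting positions where all the atoms vanish, we may assume that the sequences have length $m2^{s+2}$. Every interval is the disjoint union of at most one interval of the form $(cm,c'm]$ and at most two dyadic intervals of each length $2^h$, $0\le h<\sigma$. Therefore
\[
W(g)\le2\Big(\sum_{c=1}^{2^{s+2}}\|g([1,cm])\|^2\Big)^{1/2}
+2\sum_{h=0}^{\sigma-1}\Big(\sum_{\substack{D\text{ dyadic}\\|D|=2^h}}\|g(D)\|^2\Big)^{1/2}.
\]
In each of these $\sigma+1$ sums of squares, a given atom $u_k$ has $u_k(I)\ne0$ for at most $2^{s+2}$ of the intervals $I$ involved. By \eqref{TypeTwo}, each sum has expectation at most $2\cdot2^{s+2}2^{-2(1-\theta)s}a^2=8\cdot2^{-2\gamma s}a^2$. This proves \eqref{Quadratic}.
\end{proof}

\begin{proposition}\label{Upper}
Let $T$ be a twist.
\begin{enumerate}
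\item[(a)] If each $f_j$ is a finite sum $\sum_su_{j,s}$, where $T_su_{j,s}$ is an $s$-atom of size $a_{j,s}$, then $\|f\|_T^2\lesssim\sum_{j,s}a_{j,s}^2$.
\item[(b)] If $m=2^\sigma$, $(\varepsilon_k)_{k=1}^m$ is a sign system and $f^1,\dots,f^m\in\XX[T]$, then
\[
\Big(\EE\Big\|\sum_{k=1}^m\varepsilon_kf^k\Big\|_T^2\Big)^{1/2}\lesssim(\sigma+1)\,m^\gamma\Big(\sum_{k=1}^m\|f^k\|_{T^\sigma}^2\Big)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (b), apply Lemma~\ref{Atoms} with the twist $T^\sigma$ to write $f^k_j=\sum_su^k_{j,s}$, where $T_{s+\sigma}u^k_{j,s}$ is an $s$-atom of size $a_{k,j,s}$. Since $\|T_rT_{s+\sigma}^{-1}\|\le2^{\gamma|r-s-\sigma|/2}$, Lemma~\ref{SumAtoms} gives
\[
\Big(\EE N_r\Big(T_r\sum_k\varepsilon_kf^k_j\Big)^2\Big)^{1/2}\lesssim(\sigma+1)m^\gamma\sum_s2^{-\gamma|r-s-\sigma|/2}\Big(\sum_ka_{k,j,s}^2\Big)^{1/2}.
\]
Now take the $\ell_2$-norm in $(j,r)$ and use Young's convolution inequality. The same computation with $m=1$ proves (a).
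\end{proof}

\subsection{Lower estimates from martingales}

Let $1/p_0=1/2+2\gamma$, and let $\CC_4$ be the Schatten class of exponent $4$ on $\ell_2$. The space $\ell_2(\ell_{p_0}(\CC_4))$ is uniformly convex \cite{McCarthy,Day}. By Pisier's martingale cotype theorem \cite{Pisier} there is $\kappa\ge2$ such that every martingale $(Z_l)_{l=0}^d$ in its unit ball satisfies $\sum_l\EE\|Z_l-Z_{l-1}\|^\kappa\lesssim1$, and hence
\begin{equation}\label{MartCotype}
\frac1d\sum_{l=1}^d\EE\|Z_l-Z_{l-1}\|\lesssim d^{-1/\kappa}.
\end{equation}

A dyadic martingale $(F_l)_{l=0}^d$ will be called \emph{$\tau$-separated of length $d$} if $\EE\|F_l-F_{l-1}\|\ge\tau$ for $1\le l\le d$. By Proposition~\ref{Upper}, a random sum of $M=2^\sigma$ unit vectors has $T^{-\sigma}$-norm at most $M^{1-\theta}$, up to a logarithm. We next show that a separated martingale yields vectors attaining this order, even if its length is only a power of $\log M$.

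\begin{proposition}\label{Lower}
For each $0<\tau<1$ there is $C_\tau$, depending only on $\tau$ and $\gamma$, with the following property. Let $\sigma\in\NN$ and $M=2^\sigma$, and let $(\varepsilon_k)_{k=1}^M$ be pairwise orthogonal random signs. Suppose that the unit ball of a subspace $E$ of $\XX[T]$ contains a $\tau$-separated martingale of length $d\ge C_\tau\sigma^\kappa$. Then there are $b^1,\dots,b^M$ in the unit ball of $E$ with
\[
\EE\Big\|\sum_{k=1}^M\varepsilon_kb^k\Big\|_{T^{-\sigma}}\ge\frac{\tau^2}{32}M^{1-\theta}.
\]
\end{proposition}

\begin{proof}
Let $(F_l)$ be the martingale, put $\Delta_l=F_l-F_{l-1}$, and let $\EE_l$ denote conditional expectation at time $l$. We may assume that $d=d_1d_2$, where $d_1=\lceil4\tau^{-4}\rceil$ and $d_2/\sigma^\kappa$ is as large as we need in terms of $\tau$ and $\gamma$. For $f\in\XX[T]$ put $\mathbf N(f)=(N_s(T_sf_j))_{j,s}$, so that $\|\mathbf N(f)\|_2=\|f\|_T$.

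\emph{Step 1: a common weight.} The $\ell_2$-valued martingale $A_l=\EE_l\mathbf N(F_d)$ is bounded by $1$. By orthogonality there is $l_0\le d-d_2$ such that $\EE\|A_l-A_{l_0}\|_2^2\le1/d_1$ for $l_0\le l\le l_0+d_2$. Given the past, $\Delta_l$ is half the difference of the two possible values of $F_l$. So $\mathbf N(\Delta_l)\le\EE_{l-1}\mathbf N(F_l)\le A_{l-1}$ coordinatewise. Consequently, for $l_0<l\le l_0+d_2$,
\[
\tau^2\le\EE\|\Delta_l\|_T^2\le\EE\langle A_{l-1},\mathbf N(\Delta_l)\rangle\le\EE\langle A_{l_0},\mathbf N(\Delta_l)\rangle+\tau^2/2.
\]
Fix a history of the martingale up to time $l_0$, and let $\alpha=(\alpha_{j,s})$ be the corresponding value of $A_{l_0}$. Let $b$ be the random vector obtained by choosing $l$ uniformly in $(l_0,l_0+d_2]$ and sampling $\Delta_l$ conditionally on this history. Then $b$ takes values in the unit ball of $E$. For a suitable history,
\begin{equation}\label{Weight}
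\alpha\ge0,\qquad\|\alpha\|_2\le1,\qquad\EE\langle\alpha,\mathbf N(b)\rangle\ge\tau^2/2.
\end{equation}

\emph{Step 2: splitting the norming functionals.} Fix $(j,s)$ and put $g=T_sb_j$. Pair $\YY_j^*$-valued sequences with $\YY_j$-valued ones by $\langle w,g\rangle=\sum_t\langle w(t),g(t)\rangle$. For each value of $b$ choose a sequence $w$ in the unit ball of $\YY_j^*$ with $\langle w,g\rangle=V_{2^s}(g)$, which is constant on each of at most $2^s$ disjoint intervals and vanishes elsewhere. It has at most $2^{s+1}$ \emph{jumps}, that is, positions $t\ge2$ with $w(t)\ne w(t-1)$.

Let $\Phi(t)$ be the expected number of jumps in $[1,t]$. For $0\le h\le\sigma+3$, let $\PP_h=\PP_h(j,s)$ be the partition of $[1,j]$ into the level sets of $\lfloor2^h\Phi\rfloor$. These partitions consist of intervals and are not random. The partition $\PP_0$ has at most $2^{s+2}$ cells, and each cell of $\PP_{h-1}$ is the union of at most two cells of $\PP_h$. Let $w_h$ take the constant value $w(\min I)$ on each $I\in\PP_h$.

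For $h\ge1$ the sequence $w_h-w_{h-1}$ is bounded by $2$ and is constant on the cells of $\PP_h$. It can be nonzero only on the second part of a cell of $\PP_{h-1}$ containing a jump, hence on at most $2^{s+1}$ cells. Let $U_{h,j,s}(g)$ be the sum of the $2^s$ largest of the numbers $\|g(I)\|$, $I\in\PP_h$. Telescoping gives
\begin{equation}\label{Coarse}
|\langle w_{\sigma+3},g\rangle|\le4\sum_{h=0}^{\sigma+3}U_{h,j,s}(g).
\end{equation}

The remainder $v=w-w_{\sigma+3}$ is bounded by $2$. On each cell of $\PP_{\sigma+3}$ it starts at zero and changes only at the jumps of $w$. Thus it is supported on at most $2^{s+1}$ disjoint intervals of constancy, each contained in one cell, and
\begin{equation}\label{Fine}
\sum_{I\in\PP_{\sigma+3}}|\langle v\mathbf 1_I,g\rangle|\le4V_{2^s}(g).
\end{equation}
Moreover, for each $I\in\PP_{\sigma+3}$ the probability that $v\mathbf 1_I\ne0$ is at most $\Phi(\max I)-\Phi(\min I)\le1/(8M)$.

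\emph{Step 3: the terms in \eqref{Coarse} are small.} For fixed $h$ consider the seminorm
\[
|f|_h=\Big(\sum_{j,s}\big(2^{-\theta s}U_{h,j,s}(T_sf_j)\big)^2\Big)^{1/2}.
\]
We claim that $\EE|b|_h\lesssim d_2^{-1/\kappa}$.

Put $z_{j,s}(f)=(T_sf_j(I))_{I\in\PP_h(j,s)}$. For any decomposition $z(f)=z'+z''$, H\"older's inequality gives $|f|_h\le\sqrt2\,\|(z',z'')\|$, where
\[
\|(z',z'')\|^2=\sum_{j,s}\Big(2^{-2\gamma s}\|z'_{j,s}\|_{\ell_{p_0}(\YY_j)}^2+2^{2\gamma s}\|z''_{j,s}\|_{\ell_2(\YY_j)}^2\Big).
\]
With this norm, the space of pairs embeds isometrically in $\ell_2(\ell_{p_0}(\CC_4))$.

Now take $z'_{j,s}$ to consist of the $2^s$ largest entries of $z_{j,s}(f)$, and $z''_{j,s}$ of the others. The entry of rank $2^r$ has norm at most
\[
2^{-r}V_{2^r}(T_sf_j)\le2^{-(1/2+\gamma)r}\,2^{\gamma|s-r|/2}N_r(T_rf_j).
\]
Grouping the entries whose ranks lie in $[2^r,2^{r+1})$, we see that both $2^{-\gamma s}\|z'_{j,s}\|_{\ell_{p_0}(\YY_j)}$ and $2^{\gamma s}\|z''_{j,s}\|_{\ell_2(\YY_j)}$ are at most $\sum_r2^{-\gamma|s-r|/2}N_r(T_rf_j)$. Therefore this decomposition satisfies $\|(z',z'')\|\lesssim\|f\|_T$.

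Apply it to each value of $F_d$ to obtain a bounded random pair $Z$, and put $Z_l=\EE_lZ$. Since $f\mapsto z(f)$ is linear, the two components of $Z_l-Z_{l-1}$ add up to $z(\Delta_l)$. Hence $|\Delta_l|_h\le\sqrt2\,\|Z_l-Z_{l-1}\|$. The claim follows from \eqref{MartCotype}, applied to $(Z_l)_{l=l_0}^{l_0+d_2}$ conditionally on the history fixed in Step~1. So, if $C_\tau$ is large enough,
\begin{equation}\label{Error}
4\sum_{h=0}^{\sigma+3}\EE|b|_h\le\tau^2/8.
\end{equation}

\emph{Step 4: independent copies.} Let $b^1,\dots,b^M$ be independent copies of $b$, independent of the signs. Fix $(j,s)$ again, and let $g^k$ and $v^k$ be the sequences associated with $b^k$ in Step~2. Let $\tilde v^k$ be the restriction of $v^k$ to those cells of $\PP_{\sigma+3}$ on which all the other $v^{k'}$ vanish. A given cell is discarded with probability at most $1/8$, independently of $b^k$. By \eqref{Coarse} and \eqref{Fine},
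\[
\EE\langle\tilde v^k,g^k\rangle\ge\frac12\EE V_{2^s}(g)-4\sum_{h=0}^{\sigma+3}\EE U_{h,j,s}(g).
\]
The sequences $\tilde v^k$ have disjoint supports. So $\sum_k\varepsilon_k\tilde v^k$ is bounded by $2$ and is supported on at most $2^{s+\sigma+1}$ disjoint intervals of constancy. Using the orthogonality of the signs, we get
\[
4\,\EE V_{2^{s+\sigma}}\Big(\sum_k\varepsilon_kg^k\Big)\ge\EE\Big\langle\sum_k\varepsilon_k\tilde v^k,\sum_k\varepsilon_kg^k\Big\rangle=\sum_k\EE\langle\tilde v^k,g^k\rangle.
\]
Multiply by $\alpha_{j,s}2^{-\theta s}$ and sum over $(j,s)$. The Cauchy--Schwarz inequality, \eqref{Weight} and \eqref{Error} give
\[
4M^\theta\,\EE\Big\|\sum_k\varepsilon_kb^k\Big\|_{T^{-\sigma}}\ge M\Big(\frac{\tau^2}4-\frac{\tau^2}8\Big).
\]
Some realization of $(b^k)$ is then as required.
\end{proof}

\subsection{Choosing the twist}

Let $Q$ and $\chi$ be as in Lemma~\ref{Colouring}, and put $J=5Q$. Let $\rho_1$ be a multiple of $J$ and $\rho_{i+1}=\rho_i^2$. We take $\rho_1$ so large that $\sum_i\rho_i^{-2}\le\gamma/2$. Set
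\[
\pi_i=\rho_i^4,\qquad q_i=2^{\rho_i},\qquad\lambda_i=2^{\rho_i^2},\qquad H_i=(\RR^2)^{\otimes q_i}.
\]
Each of the sequences
\begin{equation}\label{Hierarchy}
\pi_i,\quad q_i,\quad\lambda_i,\quad2^{\pi_i},\quad\dim H_i
\end{equation}
grows faster than every power of the preceding one. Let
\[
\YY_j=\CC(H_1\otimes\dots\otimes H_j)=\CC(H_1)\otimes\dots\otimes\CC(H_j).
\]

Let $R_{i,1},\dots,R_{i,8}$ be the operators that Lemma~\ref{Pauli} provides for $H_i$. If $j\ge i$, we let them act on the $i$-th factor of $\YY_j$, so that they are isometric involutions of $\YY_j$. If $j<i$, we let them be zero on $\YY_j$. Put also $R_{i,0}=0$ and $R_{i,-c}=-R_{i,c}$. With $\psi(x)=\min\{1,\operatorname{dist}(x,5\ZZ)\}$, define
\[
\Lambda_{i,s}=\lambda_i^{\psi(s/\pi_i)R_{i,c}},\quad\text{where } c=\chi(\lfloor s/(5\pi_i)\rfloor).
\]
Here $\lambda^R$ stands for $\exp((\log\lambda)R)$.

The map $s\mapsto\Lambda_{i,s}$ is $J\pi_i$-periodic, $\Lambda_{i,0}=\Id$, and operators with different indices $i$ commute. Since $\psi$ vanishes where $c$ changes, $\Lambda_{i,s+1}\Lambda_{i,s}^{-1}=\lambda_i^{xR_{i,c}}$ with $|x|\le1/\pi_i$. This operator and its inverse have norm at most $\lambda_i^{1/\pi_i}=2^{\rho_i^{-2}}$. Hence the formula
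\[
T_s=\prod_{i}\Lambda_{i,s},
\]
in which only finitely many factors act nontrivially on each $\YY_j$, defines a twist. From now on $\XX_\gamma=\XX[T]$ and $\|\cdot\|=\|\cdot\|_T$.

The point of the definition is the following property.

\begin{lemma}\label{Plateau}
Let $i\in\NN$, $a,b\in\ZZ$ and $|c|\le8$. There is an integer $0\le h<J$ such that $\Lambda_{i,s+h\pi_i}=\lambda_i^{R_{i,c}}$ whenever $\lfloor s/\pi_i\rfloor$ is congruent to $a$ or to $b$ modulo $J$.
\end{lemma}

\begin{proof}
Write $b-a=5e+v'-v$ with $v,v'\in\{1,2,3\}$. Choose $x$ with $\chi(x)=\chi(x+e)=c$, and take $h\equiv5x+v-a$ modulo $J$. Then $a+h\equiv5x+v$ and $b+h\equiv5(x+e)+v'$. It remains to note that $\psi(y)=1$ for $1\le y\le4$.
\end{proof}

\begin{proposition}\label{Geometry}
The space $\XX_\gamma$ is reflexive but not superreflexive, and it has type $p$ whenever $1\ge1/p>1/2+3\gamma/2$. It has a basis, and $\ell_2\lesssim_c\XX_\gamma$.
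\end{proposition}

\begin{proof}
An $\ell_2$-sum of nonzero finite-dimensional spaces is reflexive and contains a complemented copy of $\ell_2$. Since $T_0=\Id$ and $\gamma/2<\theta$, any $f$ in the $j$-th summand satisfies
\begin{equation}\label{Crude}
\max_I\|f(I)\|\le\|f\|\lesssim\sum_{t=1}^j\|f(t)\|.
\end{equation}
Fix a unit vector $y\in\YY_j$, and let $z_t$ be the sequence whose only nonzero term is $y$, in position $t$. By \eqref{Crude} these vectors are uniformly bounded, and the convex hulls of $\{z_1,\dots,z_t\}$ and $\{z_{t+1},\dots,z_j\}$ are at distance at least $1$. As $j$ is arbitrary, James's criterion \cite{James} shows that $\XX_\gamma$ is not superreflexive.

By Proposition~\ref{Upper}(b), the Rademacher average of $2^\sigma$ vectors in the unit ball is at most a constant times $(\sigma+1)2^{\sigma(1/2+3\gamma/2)}$. If $\sum_k\|f^k\|^p\le1$ and the norms decrease, then $\|f^k\|\le k^{-1/p}$. Summing over the blocks $2^\sigma\le k<2^{\sigma+1}$ proves the assertion on type.

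Order the matrix units of $\YY_j$ by enlarging the upper left square with one column and then one row at a time. Each partial sum projection is a sum of at most three projections onto rectangles, so it has norm at most $3$. The projections $f\mapsto f\mathbf 1_{[1,t]}$ are contractive on each summand. In view of \eqref{Crude}, listing the matrix units first by $j$, then by position, and then in the above order gives a basis of $\XX_\gamma$.
\end{proof}

\section{Conditionality constants of quasi-greedy bases in non-superreflexive spaces}\label{Results}

\subsection{Spaces of nontrivial type}

Fix a quasi-greedy basis $\BB=(\xx_\nu)_{\nu=1}^\infty$ of $\XX_\gamma$, and write $E_A=[\xx_\nu\colon\nu\in A]$. Our aim is to show that $E_A$ contains no long separated martingales when $A$ has moderate size.

We work with one index $i$ at a time and drop it from $\pi_i$, $q_i$, $\lambda_i$, $H_i$, $R_{i,c}$ and $\Lambda_{i,s}$. Put $N=\dim H=2^q$ and $\mu=2^\pi$. Constants may now depend on $\XX_\gamma$ and $\BB$, but not on $i$ or $A$. We will use \eqref{Hierarchy} freely.

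Consider the twist $T'_s=\prod_{i'\ne i}\Lambda_{i',s}$, so that $T_s=T'_s\Lambda_s$. Define
\[
\|f\|_*=\|f\|_{T'},\qquad\|f\|_{(h)}=\|f\|_{T^{h\pi}},\quad|h|\le20J.
\]
Thus $\|\cdot\|_{(0)}$ is the norm of $\XX_\gamma$. If $i'<i$, the period $J\pi_{i'}$ divides $\pi$. Moreover $\pi\sum_{i'>i}\rho_{i'}^{-2}\le2$. Hence $T'_{s+\pi}(T'_s)^{-1}$ and its inverse have norm at most $4$. It follows that
\begin{equation}\label{Drift}
\|f\|_{(h)}^2\approx\sum_{j,s}N_s(T'_s\Lambda_{s+h\pi}f_j)^2,\qquad\lambda^{-1}\|f\|_*\lesssim\|f\|_{(h)}\lesssim\lambda\|f\|_*.
\end{equation}
Note that $(T'_s\Lambda_{s+h\pi})_{s\in\ZZ}$ is also a twist.

Let $P$ be the projection of $\XX_\gamma$ onto the summands with $j\ge i$. Then $P(\XX_\gamma)=\CC(H)\otimes\XX^\flat$, where $\XX^\flat$ is obtained from those summands by deleting the $i$-th tensor factor of $\YY_j$ and using the twist $T'$. The properties of Schatten norms recalled in Section~\ref{Prelim} give
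\begin{equation}\label{Cross}
\|y\otimes\xi\|_*=\|y\|_4\|\xi\|_{\XX^\flat},\qquad\|(\langle\cdot,z\rangle\otimes\Id)Pf\|_{\XX^\flat}\le\|z\|_{4/3}\|f\|_*.
\end{equation}
For $c\ne0$ the operator $R_c$ satisfies $R_c^2=P$ and is a $\|\cdot\|_*$-isometry of $P(\XX_\gamma)$.

Fix a sign system $(\varepsilon_k)_{k=1}^\mu$ on a set $\Omega$ with $\mu^4$ points. For $0\le l\le20J$, an \emph{array of order $l$} will be a map
\[
f\colon\Omega^l\times\{1,\dots,\mu\}^{20J-l}\to\XX_\gamma.
\]
We extend norms and seminorms to arrays by taking the quadratic mean over the domain, and we let operators act pointwise. If $l<20J$, define an array of order $l+1$ by
\[
(\Theta f)(\omega_1,\dots,\omega_{l+1},\,\cdot\,)=\mu^{\theta-1}\sum_{k=1}^\mu\varepsilon_k(\omega_{l+1})f(\omega_1,\dots,\omega_l,k,\,\cdot\,).
\]
The map $\Theta$ commutes with all operators on $\XX_\gamma$. By Proposition~\ref{Upper}(b),
\begin{equation}\label{Theta}
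\|\Theta f\|_{(h)}\lesssim\pi\|f\|_{(h+1)},\qquad\|\Theta f\|_*\lesssim\pi\|f\|_*.
\end{equation}
On the summands with $j<i$, \eqref{Crude} and \eqref{TypeTwo} give the better estimate $\|\Theta(\Id-P)f\|_*\lesssim i\mu^{-\gamma}\|f\|_*$. Hence
\begin{equation}\label{Low}
\|\Theta^J(\Id-P)f\|_*\lesssim\lambda^{-2}\|f\|_*.
\end{equation}

We say that a finite set $A$ is \emph{$i$-small} if $\varphi(A)\le2^n$ for some positive integer $n\le N^{1/100}$.

\begin{lemma}\label{Rigidity}
Let $A$ be $i$-small, and let $f$ and $g$ be arrays of order at most $19J$. There are a finite set $B\supseteq A$ and an operator $W$ on $\XX^\flat$ such that, with $S=S_B$ and $\bar S=(\Id\otimes W)P$,
\begin{enumerate}
\item[(a)] $\|\Theta^JSg\|_*\lesssim q^2\|g\|_*$;
\item[(b)] $\|\Theta^J(PSP-\bar S)f\|_*\lesssim q^3\lambda^{-2}\|f\|_*$;
\item[(c)] $\|W\|\lesssim\lambda^2N^{-6/25}$.
\end{enumerate}
\end{lemma}

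\begin{proof}
Write each member $U$ of the family $\mathcal U$ in Lemma~\ref{Pauli} as a word $R_{c_L}\cdots R_{c_1}$ with $L\le8q$. Let $\mathcal G$ consist of $g$ and of all the arrays $R_{c_l}\cdots R_{c_1}Pf$, $0\le l\le L$, that come from these words.

Apply Lemma~\ref{Atoms}, with the twist $T'$, to each value of each $e\in\mathcal G$. Collecting the terms $u_{j,s}$ with $\lfloor s/\pi\rfloor\equiv a$ modulo $J$, we obtain arrays $e^a$ with $e=\sum_{a=0}^{J-1}e^a$. Put $P_0=\Id$ and $\beta_0=1$. For $c\ne0$ put $P_c=(P+R_c)/2$ and $\beta_c=\lambda$. The projections $P_c$ are contractive on each $\YY_j$, commute with the operators $T'_s$, and satisfy
\begin{equation}\label{Eigen}
\lambda^{R_c}P_{\pm c}=P_{\pm c}\lambda^{R_c}=\beta_c^{\pm1}P_{\pm c}.
\end{equation}

Let $\mathcal F$ be the set of all values of the arrays
\[
\Theta^hP_ce^a,\qquad e\in\mathcal G,\quad0\le a,h<J,\quad|c|\le8.
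\]
We have $|\mathcal F|\lesssim qN^4\mu^{80J}$, so $\log|\mathcal F|\lesssim q$. Let $B$ be the set given by Lemma~\ref{Tests}. Then $\|Sx\|\lesssim q\|x\|$ for $x\in\mathcal F$. We claim that
\begin{equation}\label{Corner}
\|\Theta^JP_cSP_{-c}e\|_*\lesssim q^2\beta_c^{-2}\|e\|_*,\quad e\in\mathcal G,\ |c|\le8.
\end{equation}

For $0\le b<J$, let $[\,\cdot\,]_b$ be the seminorm obtained by keeping in the definition of $\|\cdot\|_*$ only the scales $s$ with $\lfloor s/\pi\rfloor\equiv b$ modulo $J$. Given $a$, $b$ and $c$, choose $h$ as in Lemma~\ref{Plateau}. By \eqref{Eigen}, the operator $T'_s\Lambda_{s+h\pi}$ acts on each term $P_{-c}u_{j,s}$ of $P_{-c}e^a$ as $\beta_c^{-1}T'_s$. Hence Proposition~\ref{Upper}(a) and \eqref{Drift} give
\[
\|P_{-c}e^a\|_{(h)}\lesssim\beta_c^{-1}\|e\|_*.
\]
Likewise, by periodicity, $P_cT'_s\Lambda_{s+(h-J)\pi}=\beta_cT'_sP_c$ at the scales that define $[\,\cdot\,]_b$. So $\beta_c[P_cz]_b\lesssim\|z\|_{(h-J)}$ for every array $z$. We now insert $S$ after $h$ of the $J$ summations. By \eqref{Theta},
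\begin{align*}
\beta_c[P_c\Theta^JSP_{-c}e^a]_b
&\lesssim\|\Theta^{J-h}S\Theta^hP_{-c}e^a\|_{(h-J)}\\
&\lesssim\pi^{J-h}\|S\Theta^hP_{-c}e^a\|_{(0)}\\
&\lesssim q\,\pi^{J-h}\|\Theta^hP_{-c}e^a\|_{(0)}\\
&\lesssim q\,\pi^J\|P_{-c}e^a\|_{(h)}\lesssim q^2\beta_c^{-1}\|e\|_*.
\end{align*}
Summing over $a$ and $b$ proves \eqref{Corner}. The case $c=0$, $e=g$ is (a).

For $c\ne0$ we have
\[
R_cPSP-PSPR_c=2(P_cSP_{-c}-P_{-c}SP_c).
\]
Regard each $U\in\mathcal U$ as an isometry of $(P(\XX_\gamma),\|\cdot\|_*)$. Moving $PSP$ past the letters of $U$ one at a time and using \eqref{Corner} at each step, we get
\[
\|\Theta^J(PSP-U^{-1}PSUP)f\|_*\lesssim q^3\lambda^{-2}\|f\|_*.
\]
Let $\bar S$ be the average of $U^{-1}PSUP$ over $\mathcal U$. Then (b) holds. Write $PSP$, acting on $\CC(H)\otimes\XX^\flat$, as an $N^2\times N^2$ matrix of operators on $\XX^\flat$. Lemma~\ref{Pauli} shows that $\bar S=(\Id\otimes W)P$, where $W$ is the average of the diagonal entries.

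To prove (c), take unit vectors $\xi\in\XX^\flat$ and $\xi^*\in(\XX^\flat)^*$. For $z\in\CC(H)$ put $\phi_z=(\langle\cdot,z\rangle\otimes\xi^*)\circ P$. Define an operator $G$ on $\CC(H)$ by
\[
\langle Gy,z\rangle=\phi_z(S(y\otimes\xi))=\sum_{\nu\in B}\xx_\nu^*(y\otimes\xi)\,\phi_z(\xx_\nu).
\]
Then $\tr G=N^2\xi^*(W\xi)$. By \eqref{Drift} and \eqref{Cross}, $\|y\otimes\xi\|\lesssim\lambda\|y\|_4$ and $\|\phi_z\|\lesssim\lambda\|z\|_{4/3}$. Therefore, by Lemma~\ref{Tests}(b), the hypothesis of Lemma~\ref{GordonLewis} holds with a constant $L\lesssim\lambda^2(N^{1/100}+q)$. We conclude that $|\xi^*(W\xi)|\lesssim\lambda^2N^{1/100-1/4}$.
\end{proof}

The smallness of $W$ does not by itself make $\Id\otimes W$ small. Expanding in matrix units and using \eqref{Cross} gives only
\begin{equation}\label{Tensor}
\|(\Id\otimes W)Pf\|_*\le N^2\|W\|\,\|f\|_*.
\end{equation}
We get around this by composing nine operators of this kind.

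\begin{lemma}\label{Contraction}
Let $A$ be $i$-small, and let $f$ be an array of order at most $10J$ with values in $E_A$. Then $\|\Theta^{10J}f\|_*\lesssim q^{28}\lambda^{-2}\|f\|_*$.
\end{lemma}

\begin{proof}
Assume that $\|f\|_*=1$, and put $f^l=\Theta^{lJ}f$ for $1\le l\le10$. These arrays take values in $E_A$. By \eqref{Theta} and \eqref{Low},
\[
\|f^l\|_*\lesssim q,\qquad\|(\Id-P)f^l\|_*\lesssim q\lambda^{-2}.
\]
Put $g^1=Pf^1$. Given $g^l$ with $l\le9$, apply Lemma~\ref{Rigidity} to the arrays $g^l$ and $g^l-f^l$, in this order. Let $S^{(l)}$, $W_l$ and $\bar S^{(l)}$ be the resulting operators, and put $g^{l+1}=\Theta^J\bar S^{(l)}g^l$. Since $Pg^l=g^l$ and $S^{(l)}f^l=f^l$,
\begin{multline*}
g^{l+1}-f^{l+1}=\Theta^J(\bar S^{(l)}-PS^{(l)}P)g^l\\
+P\Theta^JS^{(l)}(g^l-f^l)-(\Id-P)f^{l+1}.
\end{multline*}
Thus the numbers $\delta_l=\|g^l-f^l\|_*$ satisfy $\delta_1\lesssim q\lambda^{-2}$ and
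\[
\delta_{l+1}\lesssim q^3\lambda^{-2}(q+\delta_l)+q^2\delta_l+q\lambda^{-2}\lesssim q^4\lambda^{-2}+q^3\delta_l.
\]
Hence $\delta_{10}\lesssim q^{28}\lambda^{-2}$. On the other hand, $g^{10}=\Theta^{9J}(\Id\otimes W_9\cdots W_1)g^1$. By \eqref{Theta} and \eqref{Tensor},
\[
\|g^{10}\|_*\lesssim q^2N^2(\lambda^2N^{-6/25})^9=q^2\lambda^{18}N^{-4/25}\lesssim\lambda^{-2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{NoTrees}
For each $0<\tau<1$ there is $i_0$ such that, if $i\ge i_0$ and $A$ is $i$-small, the unit ball of $E_A$ contains no $\tau$-separated martingale of length $d\ge C_\tau(20J\pi_i)^\kappa$.
\end{proposition}

\begin{proof}
Suppose that it contains one. Apply Proposition~\ref{Lower} with $\sigma=20J\pi$ and the $M=\mu^{20J}$ orthogonal signs $\varepsilon_{k_1}(\omega_1)\cdots\varepsilon_{k_{20J}}(\omega_{20J})$. The resulting vectors form an array $f$ of order $0$, with values in the unit ball of $E_A$, such that $\|\Theta^{20J}f\|_{(-20J)}\ge\tau^2/32$. However, \eqref{Drift} and two applications of Lemma~\ref{Contraction} give
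\[
\|\Theta^{20J}f\|_{(-20J)}\lesssim\lambda\|\Theta^{20J}f\|_*\lesssim q^{56}\lambda^{-3}\|f\|_*\lesssim q^{56}\lambda^{-2}.
\]
The right-hand side tends to zero as $i\to\infty$.
\end{proof}

We can now answer Question A. The iteration in the proof follows the pattern of the proofs of Theorem~\ref{Known}(b) in \cite{GW,AAGHR}, with Proposition~\ref{NoTrees} in place of uniform convexity.

\begin{theorem}\label{Main}
Let $1<p<2$. There are a Banach space $\XX$ and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] $\XX$ is reflexive, has type $p$, and is not superreflexive.
\item[(b)] $\ell_2\lesssim_c\XX$, and for each $0<a<1$ the space $\XX$ has an almost greedy basis with $k_m\gtrsim(\log m)^a$.
\item[(c)] Every quasi-greedy basis $\BB$ of $\XX$ satisfies
\[
k_m[\BB]\lesssim(\log m)^{1-(\log\log\log m)^{-c}}\quad\text{for } m\ge10^7.
\]
In particular, $k_m[\BB]=o(\log m/(\log\log m)^a)$ for every $a>0$.
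\end{enumerate}
\end{theorem}

\begin{proof}
Choose $0<\gamma<1/4$ with $1/2+3\gamma/2<1/p$, and let $\XX=\XX_\gamma$. Parts (a) and (b) follow from Proposition~\ref{Geometry} and Theorem~\ref{DKKMethod}(a).

Let $\BB$ be a quasi-greedy basis of $\XX$, let $K$ be as in \eqref{QG}, and put $\tau=1/(4K+2)$. It suffices to prove (c) for large $m$. Put $n=\lceil\log_2(Km)\rceil$, and let $i$ be the least index with $n\le2^{q_i/100}$. Every set $A$ with $|A|\le m$ satisfies $\varphi(A)\le2^n$ and so is $i$-small. For large $m$ we have $i>i_0$ and $2^{\rho_{i-1}}<100\log_2n$. Hence $\pi_i=\rho_{i-1}^8\lesssim(\log\log n)^8$. With $c=8\kappa+1$, it follows that for large $m$
\[
d:=\lceil C_\tau(20J\pi_i)^\kappa\rceil\le(\log\log\log m)^c.
\]

Fix $A$ with $|A|\le m$ and $f$ with $\|f\|=1$. Put $y_k=S_{A\cap D_k(f)}(f)$ for $k\ge0$. Let $\Gamma_h$ be the largest norm of a sum of $2^{dh}$ consecutive vectors $y_k$. By \eqref{Band}, $\Gamma_0\le2K^2$. We claim that
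\begin{equation}\label{Halving}
\Gamma_{h+1}\le2^{d-1}\Gamma_h.
\end{equation}
We may assume that $\Gamma_h>0$. Split a sum of $2^{d(h+1)}$ consecutive vectors $y_k$ into $2^d$ consecutive sums of equal length, and divide these by $\Gamma_h$. We obtain vectors $v_1,\dots,v_{2^d}$ in the unit ball of $E_A$. Their averages $F(I)$ over the dyadic subintervals $I$ of $[1,2^d]$ form a dyadic martingale $(F_l)_{l=0}^d$.

Let $I'$ and $I''$ be the left and right halves of a dyadic interval $I$. Up to signs and a common factor, the nonzero coefficients of $F(I')-F(I'')$ are coefficients of $f$, and those coming from $I'$ are the larger ones. Hence $\|F(I')\|\le K\|F(I')-F(I'')\|$, and so
\[
\|F(I)\|\le(2K+1)\Big\|\frac{F(I')-F(I'')}2\Big\|.
\]
It follows that $\|F_0\|\le\EE\|F_{l-1}\|\le(2K+1)\EE\|F_l-F_{l-1}\|$ for every $l$. By Proposition~\ref{NoTrees} the martingale is not $\tau$-separated. Therefore $\|F_0\|<1/2$, which proves \eqref{Halving}.

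Take $h=\lfloor d^{-1}\log_2n\rfloor$, and let $n'$ be a multiple of $2^{dh}$ with $n<n'\le2n$. The vector $S_A(f)-\sum_{k<n'}y_k$ has coefficients at most $2^{-n}$ in modulus, so its norm is at most $1$. Consequently,
\[
\|S_A(f)\|\le1+2n\,2^{-dh}\,\Gamma_h\le1+4K^2n2^{-h}\le1+8K^2n^{1-1/d}.
\]
Since $n\lesssim\log m$, this gives (c).
\end{proof}

\begin{remark}
The proof of (c) uses only biorthogonality and \eqref{QG}. So the estimate also holds for quasi-greedy Markushevich bases of $\XX$, and for quasi-greedy bases of complemented subspaces of $\XX$. By Theorem~\ref{DKKMethod}(b), it also shows that $\XX$ has no basis with $L_m\approx m$.
\end{remark}

\subsection{Spaces of trivial type}

The last phenomenon cannot occur in trivial type. We first deal with spaces that contain uniformly complemented copies of $\ell_1^n$ or $\ell_\infty^n$.

\begin{proposition}\label{Local}
Let $\XX$ be a Banach space with a basis, and let $r\in\{1,\infty\}$. If $\ell_r^n\lesssim_c\XX$ uniformly in $n$, then $\XX$ has a basis with $L_m\approx m$.
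\end{proposition}

\begin{proof}
Let $(\xx_\nu)$ be a basis of $\XX$ with partial sum projections $(S_a)$. We first check that for all $a$ and $n$ there is $b$ such that $\ell_r^n\lesssim_c[\xx_\nu\colon a<\nu\le b]$, with uniform constants.

Take uniformly bounded maps $U\colon\ell_r^N\to\XX$ and $V\colon\XX\to\ell_r^N$ with $VU=\Id$. If $N$ is large, compactness gives $2n$ distinct unit vectors $e_{k_1},\dots,e_{k_{2n}}$ of the canonical basis whose images under $S_aU$ are as close to each other as we wish. Let $U'e_l=U(e_{k_{2l-1}}-e_{k_{2l}})$ for $l\le n$, and let $V'$ consist of the coordinates $k_1,k_3,\dots,k_{2n-1}$ of $V$. Then $V'U'=\Id$. For large $b$, the map $(S_b-S_a)U'$ is so close to $U'$ that its composition with $V'$ is within $1/2$ of the identity. This proves our assertion.

Put $a_0=0$ and $n_1=1$. Inductively choose $a_l$, and set $n_{l+1}=3a_l$, so that
\[
G_l:=[\xx_\nu\colon a_{l-1}<\nu\le a_l]=E_l\oplus F_l,\qquad E_l\text{ isomorphic to }\ell_r^{n_l},
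\]
with uniform constants. For $l\ge2$ split $E_l=E_l'\oplus E_l''$ into coordinate subspaces of dimensions $n_{l-1}$ and $n_l-n_{l-1}\ge2a_{l-1}$. Put
\[
Z_l=(F_l\oplus E'_{l+1})\oplus E''_{l+1},\quad l\ge1.
\]
We have $E_1+Z_1+\dots+Z_{l-1}=G_1+\dots+G_{l-1}+E_l$. Hence $(E_1,Z_1,Z_2,\dots)$ is a finite-dimensional decomposition of $\XX$, and for $l\ge2$ its first $l$ terms have total dimension $m_l=4a_{l-1}$.

The spaces $F_l\oplus E'_{l+1}$ are uniformly isomorphic to $G_l$, so they have normalized bases with uniformly bounded constants. In $E''_{l+1}$ take the difference basis if $r=1$ and the summing basis if $r=\infty$. These also have uniformly bounded constants, and they satisfy $L_t\gtrsim t$ for $t\le\dim E''_{l+1}$. Alternate the vectors of the two bases until the first, which is the shorter one, is exhausted, and then list the remaining vectors. This gives a basis of $Z_l$. Concatenating, we obtain a basis of $\XX$.

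If $m_l\le m<m_{l+1}$, its first $m$ vectors include the whole basis of $E''_l$ and at least the first $\lfloor(m-m_l)/2\rfloor$ vectors of the basis of $E''_{l+1}$. Therefore $L_m\gtrsim\max\{m_l/2,\lfloor(m-m_l)/2\rfloor\}\gtrsim m$. The reverse estimate holds for every basis.
\end{proof}

The main theorem of \cite{Cotype} states that a nonzero real Banach space with the approximation property is $K$-convex, that is, has nontrivial type, if and only if both it and its dual have finite cotype. We use it only in the next proof.

\begin{theorem}\label{Positive}
Let $\XX$ be a Banach space of trivial type with a basis. Then $\XX$ has a basis with $L_m\approx m$. If in addition $\SSS\lesssim_c\XX$, where $\SSS$ is either $\ell_1$ or a space of nontrivial type with a subsymmetric basis, then $\XX$ has an almost greedy basis with $k_m\approx\log m$ for $m\ge2$.
\end{theorem}

\begin{proof}
By \cite{Cotype}, either $\XX$ or $\XX^*$ has no finite cotype. By the Maurey--Pisier theorem \cite{MP}, that space contains the spaces $\ell_\infty^n$ uniformly. In the first case these copies are uniformly complemented in $\XX$, by injectivity. In the second case the embeddings are the adjoints of uniformly bounded and uniformly open maps from $\XX$ onto $\ell_1^n$. Lifting the unit vectors shows that $\ell_1^n\lesssim_c\XX$ uniformly. In both cases Proposition~\ref{Local} applies. The last assertion follows from Theorems~\ref{DKKMethod}(b) and~\ref{Known}(a).
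\end{proof}

\begin{remark}
By Theorem~\ref{Main}(b), the exponent in Theorem~\ref{Main}(c) cannot be replaced with a number $a<1$ independent of the basis. We do not know whether there is a non-superreflexive space of finite cotype that has quasi-greedy bases, each of which satisfies $k_m\lesssim(\log m)^a$ for some $a<1$ depending on the basis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AADK} F. Albiac, J. L. Ansorena, S. J. Dilworth and D. Kutzarova, \emph{Building highly conditional almost greedy and quasi-greedy bases in Banach spaces}, J. Funct. Anal. 276 (2019), 1893--1924. Theorem numbers refer to arXiv:1803.08351.

\bibitem{Garling} F. Albiac, J. L. Ansorena, S. J. Dilworth and D. Kutzarova, \emph{Non-superreflexivity of Garling sequence spaces and applications to the existence of special types of conditional bases}, arXiv:1809.03013.

\bibitem{AAGHR} F. Albiac, J. L. Ansorena, G. Garrig\'os, E. Hern\'andez and M. Raja, \emph{Conditionality constants of quasi-greedy bases in super-reflexive Banach spaces}, Studia Math. 227 (2015), 133--140.

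\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. 49 (2019), 103--122.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, 2nd ed., Grad. Texts in Math. 233, Springer, 2016.

\bibitem{Ansorena} J. L. Ansorena, \emph{Fourier coefficients of functions in power-weighted $L_2$-spaces and conditionality constants of bases in Banach spaces}, arXiv:2109.09643.

\bibitem{BP} J. Bergh and J. Peetre, \emph{On the spaces $V_p$ $(0<p\le\infty)$}, Boll. Un. Mat. Ital. (4) 10 (1974), 632--648.

\bibitem{Day} M. M. Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. 47 (1941), 504--507.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003), 67--101.

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. 19 (2003), 575--597.

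\bibitem{Enflo} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{GW} G. Garrig\'os and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in Hilbert and Banach spaces}, Indiana Univ. Math. J. 63 (2014), 1017--1036.

\bibitem{GL} Y. Gordon and D. R. Lewis, \emph{Absolutely summing operators and local unconditional structures}, Acta Math. 133 (1974), 27--48.

\bibitem{James} R. C. James, \emph{Some self-dual properties of normed linear spaces}, Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton Univ. Press, 1972, 159--175.

\bibitem{KP} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. 5 (1999), 365--379.

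\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{McCarthy} C. A. McCarthy, \emph{$c_p$}, Israel J. Math. 5 (1967), 249--271.

\bibitem{Cotype} OpenAI, \emph{The cotype--cotype conjecture under the approximation property}, preprint, September 2026, github.com/openai/math.

\bibitem{Pisier} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, Geometrical aspects of functional analysis (1985/86), Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\end{thebibliography}

\end{document}
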